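\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\title{On the MGM Equivalence for Arbitrary Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HH}{\mathrm{H}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\b}{\mathfrak{b}}
\renewcommand{\c}{\mathfrak{c}}
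\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\ha}{\widehat{\mathfrak{a}}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\D}{\mathsf{D}(A)}
\newcommand{\Dtor}{\mathsf{D}(A)_{\mathrm{tor}}}
\newcommand{\Dcom}{\mathsf{D}(A)_{\mathrm{com}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\distri}{\xrightarrow{\vartriangle}}

\begin{document}

\begin{abstract}
Porta, Shaul and Yekutieli proved that the derived torsion and derived
completion functors of a weakly proregular ideal $\a$ are idempotent, and that
they induce the {\em MGM equivalence}. We find all ideals of commutative rings,
finitely generated or not, for which this theorem is true. They are the ideals
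that satisfy a pro-vanishing condition on Tor, and have a power that is
idempotent modulo a finitely generated subideal. The class includes ideals for
which Greenlees-May duality fails. For a countably generated ideal, the
idempotence of either functor implies the whole theorem. For general ideals, the
assertion that idempotence of both functors implies the equivalence is
independent of ZFC.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Consider an ideal $\a$ of a commutative ring $A$. No finiteness condition is
imposed on either of them. The torsion and completion functors
\[ \Ga_{\a}(M) = \varinjlim \Hom_A(A/\a^n, M) , \qquad
\La_{\a}(M) = \varinjlim{}\!\!\!\!\!\!\!\!\!\!\phantom{x} \]
\vspace{-0.01pt}
are, more explicitly, given by $\Ga_{\a}(M) = \bigcup_n \{ x \in M \mid \a^n x = 0 \}$
and $\La_{\a}(M) = \varprojlim M/\a^n M$.
They have derived functors $\RG_{\a}$ and $\LL_{\a}$ on the unbounded derived
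category $\D$, which come with morphisms
\[ \sigma_M : \RG_{\a}(M) \to M , \qquad \tau_M : M \to \LL_{\a}(M) . \]
As in \cite{PSY}, the complexes with invertible $\sigma_M$ are called
{\em cohomologically torsion}, and those with invertible $\tau_M$ are called
{\em cohomologically complete}. They form thick subcategories $\Dtor$ and
$\Dcom$ of $\D$.

We call $\RG_{\a}$ {\em idempotent} if it takes values in $\Dtor$, and we call
$\LL_{\a}$ {\em idempotent} if it takes values in $\Dcom$. We say that {\em the
MGM equivalence holds} if the two functors restrict to mutually quasi-inverse
equivalences
\[ \RG_{\a} : \Dcom \rightleftarrows \Dtor : \LL_{\a} . \]

The main theorem of Porta-Shaul-Yekutieli \cite{PSY}, which builds on
\cite{GM, AJL, Sc, DG}, says that both functors are idempotent and the MGM
equivalence holds when $\a$ is {\em weakly proregular}. Such an ideal is
finitely generated by definition. Among finitely generated ideals the hypothesis
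cannot be relaxed: by Vyas-Yekutieli \cite{VY} it already follows from the
idempotence of $\RG_{\a}$. See also Positselski \cite{Po2} and Yekutieli
\cite{Ye}. For infinitely generated ideals even the underived functors can
behave badly; see Rohrer \cite{Ro}. Remark \ref{rem:history} has more on earlier
work.

Our purpose is to find the exact hypothesis for an arbitrary ideal. We call $\a$
{\em formally proregular} if it has these two properties:
\begin{enumerate}
\rmitem{F} There are a finitely generated ideal $\b \subset \a$ and a number
$m \geq 1$ such that $\a^m \subset \b + \a^{m+1}$.
\rmitem{T} For each $q > 0$ the inverse system
$\{ \Tor^A_q(A/\a^n, A/\a) \}_{n}$ is pro-zero.
\end{enumerate}
Property (T) is a form of the pro Tor-unitality studied by Morrow \cite{Mo}.

\begin{thm} \label{thm:A}
For any ideal $\a$ of any commutative ring $A$, these conditions are
equivalent\textup{:}
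\begin{enumerate}
\rmitem{i} $\a$ is formally proregular.
\rmitem{ii} $\RG_{\a}$ and $\LL_{\a}$ are idempotent, and the MGM equivalence
holds.
\rmitem{iii} $\hA := \La_{\a}(A)$ is cohomologically complete, and the MGM
equivalence holds.
\end{enumerate}
\end{thm}

We prove this in Theorem \ref{thm:main}, where the powers of $\a$ are replaced
by any descending sequence of ideals.

Every ideal of a valuation domain is formally proregular. So is every maximal
ideal of a Pr\"ufer domain, and every ideal of
$\mathcal{O}_{\mathbb{C}_p}[x_1, \ldots, x_r]$ that contains the maximal ideal
of $\mathcal{O}_{\mathbb{C}_p}$ (Example \ref{exa:new}). The new cases cannot be
reached through Greenlees-May duality. Indeed, for a formally proregular ideal,
$\RG_{\a}$ is left adjoint to $\LL_{\a}$ only if some weakly proregular ideal
defines the $\a$-adic topology (Corollary \ref{cor:GM}). Our substitute is a
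stabilization property of Koszul complexes, Proposition \ref{prop:key}.

Condition (iii) adds information for finitely generated ideals too. If $A$ is
$\a$-adically complete, then the MGM equivalence alone forces such an ideal to
be weakly proregular.

The next question is whether idempotence alone implies all the rest, as it does
in the finitely generated case.

\begin{thm} \label{thm:B}
Suppose $\a$ is countably generated. If one of the functors $\RG_{\a}$,
$\LL_{\a}$ is idempotent, then $\a$ is formally proregular.
\end{thm}

See Theorem \ref{thm:countable}. Without countable generation the statement
about $\LL_{\a}$ is false (Proposition \ref{prop:example}), and the statement
about $\RG_{\a}$ is undecidable:

\begin{thm} \label{thm:C}
\mbox{}
\begin{enumerate}
\item Assume the continuum hypothesis, and that no measurable cardinal exists.
Then every ideal $\a$ with idempotent $\RG_{\a}$ is formally proregular.
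\item After adding $\beth_{\omega}$ Cohen reals, there is an ideal $\a$ of
$\Z[t]^{\N}$ such that $\RG_{\a}$ and $\LL_{\a}$ are both idempotent, but the
MGM equivalence fails.
\end{enumerate}
\end{thm}

The two parts are Theorem \ref{thm:CH} and Corollary \ref{cor:cohen}. The
assumptions of (1) hold in G\"odel's constructible universe. So, if ZFC is
consistent, it does not decide whether the first half of Theorem
\ref{thm:A}(ii) implies the second half. Part (2) uses a theorem of Bannister
\cite{Ba} on derived limits. Theorems \ref{thm:A} and \ref{thm:B} are proved in
ZFC.

\section{Preliminaries on the Derived Functors}

We fix a commutative ring $A$ and a {\em filtration}, by which we mean a
sequence of ideals $\a_1 \supset \a_2 \supset \cdots$. The {\em adic case} is
$\a_n = \a^n$. Unadorned $\ot$, $\Hom$, $\Tor$ and $\Ext$ are over $A$. Put
$A_n := A/\a_n$ and
\[ \Ga(M) := \bigcup\nolimits_n \Hom(A_n, M) , \qquad
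\La(M) := \varprojlim\, (A_n \ot M) , \qquad \hA := \La(A) . \]
A module $M$ is {\em torsion} if $\Ga(M) = M$. The terminology of the
Introduction applies to $\RG$ and $\LL$ without change. An inverse system
$\{ H_i \}$ is {\em pro-zero} if each $i$ admits $j \geq i$ for which
$H_j \to H_i$ vanishes. Such systems are closed under subsystems, quotients and
extensions.

Our K-projective resolutions $P \to M$ have free terms, and our K-injective
resolutions $M \to J$ have injective terms. Thus $\LL(M) = \La(P)$ and
$\RG(M) = \Ga(J)$, and there are exact sequences of complexes
\begin{gather}
\textstyle 0 \to \bigoplus_n \Hom(A_n, J) \to \bigoplus_n \Hom(A_n, J) \to
\Ga(J) \to 0 , \label{eq:colim} \\
\textstyle 0 \to \La(P) \to \prod_n (A_n \ot P) \to \prod_n (A_n \ot P) \to 0 .
\label{eq:lim}
\end{gather}
Since $J/\Ga(J) = \varinjlim \Hom(\a_n, J)$, we have
\begin{equation} \label{eq:tor}
M \in \Dtor \iff \varinjlim\nolimits_n \Hom_{\D}(\a_n, M[q]) = 0
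\text{ for all } q \in \Z .
\end{equation}
For a module $N$, (\ref{eq:lim}) gives the Milnor exact sequences
\begin{equation} \label{eq:milnor}
0 \to \varprojlim\nolimits^1 \Tor_{q+1}(A_i, N) \to \HH^{-q}(\LL(N)) \to
\varprojlim \Tor_q(A_i, N) \to 0 .
\end{equation}

\begin{lem} \label{lem:idem}
Let $M \in \D$.
\begin{enumerate}
\item $\LL(M) \in \Dcom$ if and only if $\LL(\tau_M)$ is an isomorphism.
\item $\RG(M) \in \Dtor$ if and only if $\RG(\sigma_M)$ is an isomorphism.
\item If $\RG$ is idempotent, then all complexes of torsion modules are in
$\Dtor$. If $\LL$ is idempotent, then all $A_n$-modules are in $\Dcom$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $M = P$ K-projective. The maps $A_n \ot \La(P) \to A_n \ot P$ have a
limit $\La(\La(P)) \to \La(P)$. It is left inverse both to the completion map of
$\La(P)$ and to $\La$ applied to the completion map of $P$. So the composite
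\[ \mu : \LL(\La(P)) \to \La(\La(P)) \to \La(P) \]
is left inverse to $\tau_{\LL(M)}$ and to $\LL(\tau_M)$. Each of these is
invertible exactly when $\mu$ is.

\medskip \noindent
(2) Take $M = J$ K-injective. The morphism
$\Ga(J) = \Ga(\Ga(J)) \to \RG(\Ga(J))$ is right inverse to $\sigma_{\RG(M)}$ and
to $\RG(\sigma_M)$.

\medskip \noindent
(3) A complex $T$ of torsion modules is a retract of $\RG(T)$, by means of
$T = \Ga(T) \to \RG(T) \to T$. An $A_n$-module $N$ is a retract of $\LL(N)$, by
means of $N \to \LL(N) \to \La(N) = N$.
\end{proof}

\begin{dfn}
A complex $Z$ is {\em null} if $A_n \Lot Z = 0$ for all $n$, and {\em conull} if
$\RHom(A_n, Z) = 0$ for all $n$. We write $\mathsf{B}$ for the triangulated
subcategory of $\D$ generated by the $A_n$-modules, for all $n$.
\end{dfn}

If the cohomology of a complex is bounded, and is killed by a power of some
$\a_n$, then the complex lies in $\mathsf{B}$.

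For a sequence $\bb = (b_1, \ldots, b_r)$ in $A$, we write $(\bb)$ for the ideal
it generates, and $\opn{K}(A; \bb)$ for its Koszul complex, in degrees
$-r, \ldots, 0$. This complex is self-dual up to a shift. For a commutative
$A$-algebra $R$, the cohomology of $\opn{K}(A; \bb) \ot R$ is a module over
$R/(\bb)R$. Put $\bb^i := (b_1^i, \ldots, b_r^i)$. The standard map
$\opn{K}(A; \bb^{i+l}) \to \opn{K}(A; \bb^i)$ is the identity in degree $0$, and
its matrices in negative degrees have entries in $(\bb)^l$. A {\em weakly
proregular} ideal is one of the form $(\bb)$, where
$\{ \HH^q(\opn{K}(A; \bb^i)) \}_i$ is pro-zero for all $q < 0$.

\begin{lem} \label{lem:null}
Let $Z \in \D$.
\begin{enumerate}
\item $Z$ is null if and only if $\LL(Z) = 0$. If $Z$ is conull then
$\RG(Z) = 0$.
\item If $Z$ is null, then $\RHom(Z, \LL(M))$, $Z \Lot \RG(M)$ and $Z \Lot B$
vanish for all $M \in \D$ and $B \in \mathsf{B}$.
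\item If $\opn{K}(A; \bb) \ot Z = 0$ in $\D$ for a finite sequence $\bb$ in
$\a_n$, then $A_n \Lot Z$ and $\RHom(A_n, Z)$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{eq:colim}) and (\ref{eq:lim}), $\RG$ kills conull complexes and
$\LL$ kills null complexes. Suppose $\LL(Z) = 0$, and let $P \to Z$ be a
K-projective resolution. The map $P \to A_n \ot P$ factors through $\La(P)$, so
it is zero in $\D$. It is adjoint to the identity of $A_n \ot P$ in
$\mathsf{D}(A_n)$. Hence $A_n \ot P$ is acyclic.

\medskip \noindent
(2) For a complex $N$ of $A_n$-modules, both
$\RHom(Z, N) \cong \RHom_{A_n}(A_n \Lot Z, N)$ and
$Z \Lot N \cong (Z \Lot A_n) \Lot_{A_n} N$ are zero. Now use (\ref{eq:lim}),
(\ref{eq:colim}) and the definition of $\mathsf{B}$.

\medskip \noindent
(3) Put $K := \opn{K}(A; \bb)$. By self-duality $\RHom(K, Z) = 0$ as well. The
complex $A_n \ot K$ has zero differential, so $A_n$ is a direct summand of it.
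\end{proof}

Finally we set
\[ C := \cone(A \to \hA) . \]
The maps $\hA \ot P \to \La(P)$ and $\varinjlim \Hom(A_n, J) \to \Hom(\hA, J)$
define morphisms
\[ \lambda_M : \hA \Lot M \to \LL(M) , \qquad
\gamma_M : \RG(M) \to \RHom(\hA, M) , \]
through which $\tau_M$ and $\sigma_M$ factor. The octahedral axiom gives
distinguished triangles
\begin{equation} \label{eq:triangles}
\begin{gathered}
C \Lot M \to \cone(\tau_M) \to \cone(\lambda_M) \distri , \\
\cone(\gamma_M) \to \cone(\sigma_M) \to \RHom(C, M)[1] \distri .
\end{gathered}
\end{equation}

\section{Koszul Complexes and Formal Proregularity}

Here we define formal proregularity for filtrations, and show that it makes
$\lambda_M$ and $\gamma_M$ invertible after tensoring with suitable Koszul
complexes.

\begin{dfn} \label{dfn:fpr}
A finite sequence $\bb$ in $A$ is {\em large} if there is $m$ such that
$\a_m \subset (\bb) + \a_l$ for all $l$. The filtration is {\em formally
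proregular} if:
\begin{enumerate}
\rmitem{F} Each $\a_n$ contains a large sequence.
\rmitem{T} For all $n$ and all $q > 0$, the system $\{ \Tor_q(A_i, A_n) \}_i$ is
pro-zero.
\end{enumerate}
\end{dfn}

For an $A_n$-module $N$ there are isomorphisms, compatible with the transition
maps,
\begin{equation} \label{eq:shift}
\Tor_q(\a_i, N) \cong \Tor_{q+1}(A_i, N) \qquad (i \geq n, \ q \geq 0) .
\end{equation}

\begin{lem} \label{lem:prozero}
If \textup{(T)} holds for one value of $n$, then $\{ \Tor_q(\a_i, N) \}_i$ is
pro-zero for all $q$ and all $A_n$-modules $N$. If \textup{(T)} holds for all
$n$, then $\{ \HH^q(\a_i \Lot B) \}_i$ is pro-zero for all $q$ and all
$B \in \mathsf{B}$.
\end{lem}

\begin{proof}
For free $A_n$-modules the first claim follows from (\ref{eq:shift}). In general
write $N = F/N'$ with $F$ free over $A_n$. Then use the exact sequences
\[ \Tor_q(\a_i, F) \to \Tor_q(\a_i, N) \to \Tor_{q-1}(\a_i, N') \]
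and induction on $q$, beginning with $q = -1$. The second claim follows, because
the complexes $B$ that satisfy it form a triangulated subcategory.
\end{proof}

\begin{prop}
In the adic case, conditions \textup{(F)} and \textup{(T)} of Definition
\textup{\ref{dfn:fpr}} agree with those of the Introduction.
\end{prop}

\begin{proof}
In one direction take $n = 1$. Conversely, if $\a^m \subset \b + \a^{m+1}$, then
by iteration $\a^m \subset \b + \a^l$ for all $l$. Hence
$\a^{mn} \subset \b^n + \a^l$ for all $l$, and generators of $\b^n$ form a large
sequence in $\a^n$. The module $A_n$ is a finite extension of $A_1$-modules. So
(T) for $n = 1$ implies (T) for all $n$, by Lemma \ref{lem:prozero} and
(\ref{eq:shift}).
\end{proof}

Put $\ha_i := \opn{Ker}(\hA \to A_i)$. The next result says that the system
$\{ K \ot A_i \}_i$ stabilizes to $K \ot \hA$.

\begin{prop} \label{prop:key}
Assume \textup{(T)}. Let $\bb$ be a large sequence, and put
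$K := \opn{K}(A; \bb)$. Then each $i$ admits $j \geq i$ such that
$K \ot \ha_j \to K \ot \ha_i$ is zero in $\D$.
\end{prop}

\begin{proof}
Step 1. Put $B_l := K \ot A_l$. Since $\bb$ is large, a single ideal $\a_m$
kills the cohomology of all the $B_l$. So $\bigoplus_l B_l \in \mathsf{B}$. Fix
$q$, and write
\[ H_l := \HH^q(B_l) , \qquad W_{i,l} := \HH^q(K \ot A_i \Lot A_l) . \]
The maps $A \to A_i$ and $A \to A_l$ induce $\alpha : H_l \to W_{i,l}$ and
$\beta : H_i \to W_{i,l}$. There are exact sequences, natural in $i$,
\[ \HH^q(\a_i \Lot B_l) \to H_l \xrightarrow{\alpha} W_{i,l} \to
\HH^{q+1}(\a_i \Lot B_l) . \]
Apply Lemma \ref{lem:prozero} to $\bigoplus_l B_l$. It assigns to each $i$ a
number $i' \geq i$, {\em independent of $l$}, such that the transition maps from
$i'$ to $i$ vanish on both outer terms. Put $i_0 := 1'$. We obtain (a) and (b)
below, and (c) follows from (b) by exchanging the two indices.
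\begin{enumerate}
\rmitem{a} $\alpha : H_l \to W_{i_0, l}$ is injective for all $l$.
\rmitem{b} The image of $W_{i', l} \to W_{i,l}$ lies in $\alpha(H_l)$, for all
$i$ and $l$.
\rmitem{c} The image of $W_{i, l'} \to W_{i,l}$ lies in $\beta(H_i)$, for all
$i$ and $l$.
\end{enumerate}
For $l \geq i$, the multiplication $A_i \Lot A_l \to A_i$ induces
$\mu : W_{i,l} \to H_i$. The composite $\mu \beta$ is the identity, and
$\mu \alpha$ is the transition map.

\medskip \noindent
Step 2. Let $x \in H_i$ be in the image of $H_{i'}$, and let $l \geq i'$. By (b)
we have $\beta(x) = \alpha(y)$ in $W_{i,l}$, for some $y \in H_l$. Applying
$\mu$, we see that $x$ is the image of $y$. So $\{ H_l \}$ is a Mittag-Leffler
system, and this is true for every $q$. The transition maps of $\{ B_l \}$ are
surjective, and its limit is $K \ot \hA$. Therefore
\[ H := \HH^q(K \ot \hA) = \varprojlim H_l , \]
and the cokernels of the maps $H \to H_i$ form a pro-zero system.

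Next let $(x_l) \in H$ satisfy $x_{i_0} = 0$, and let $l \geq i_0$. The element
$\alpha(x_l) \in W_{i_0, l}$ is the image of $\alpha(x_{l'})$. By (c) it equals
$\beta(y)$ for some $y \in H_{i_0}$. Applying $\mu$ gives $y = x_{i_0} = 0$, and
then (a) gives $x_l = 0$. So $H \to H_i$ is injective for $i \geq i_0$.

\medskip \noindent
Step 3. By Step 2 and the exact sequences
$0 \to K \ot \ha_i \to K \ot \hA \to B_i \to 0$, the system
$\{ \HH^q(K \ot \ha_i) \}_i$ is pro-zero for every $q$. These complexes lie in
degrees $-r, \ldots, 0$, where $r$ is the length of $\bb$. So for $j \gg i$ the
transition map from $j$ to $i$ is a composite $X_0 \to \cdots \to X_{r+1}$ of
transition maps that are zero on cohomology.

By induction, $X_0 \to X_k$ factors in $\D$ through the smart truncation
$\opn{smt}^{\leq -k}(X_k)$. The inductive step holds because the morphism
$\opn{smt}^{\leq -k}(X_k) \to \HH^{-k}(X_{k+1})[k]$ is determined by its effect
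on $\HH^{-k}$, and so is zero. For $k = r+1$ the truncation vanishes.
\end{proof}

\begin{cor} \label{cor:cones}
If the filtration is formally proregular, then $\cone(\lambda_M)$ and
$\cone(\gamma_M)$ are both null and conull, for every $M \in \D$. Moreover $C$
is null.
\end{cor}

\begin{proof}
Fix $n$, choose a large sequence in $\a_n$, and let $K$ be its Koszul complex.
Take resolutions $P \to M \to J$.

The map $K \ot \hA \ot P \to K \ot A_i \ot P$ is surjective, with kernel
$K \ot \ha_i \ot P$. By Proposition \ref{prop:key} the cohomology of these
kernels is pro-zero. Hence the system $\{ \HH^q(K \ot A_i \ot P) \}_i$ has limit
$\HH^q(K \ot \hA \ot P)$, and its $\varprojlim^1$ is zero. Tensoring
(\ref{eq:lim}) with $K$, we see that $K \ot \lambda_M$ is an isomorphism.

The map $\Hom(K \ot A_i, J) \to \Hom(K \ot \hA, J)$ is injective, with cokernel
$\Hom(K \ot \ha_i, J)$. By Proposition \ref{prop:key} the direct limit of these
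cokernels is acyclic. So $\Hom(K, \gamma_M)$ is an isomorphism, and by
self-duality so is $K \ot \gamma_M$. Lemma \ref{lem:null}(3) now gives the first
assertion.

By (T) and (\ref{eq:milnor}), $\tau_{A_n}$ is an isomorphism. The first triangle
in (\ref{eq:triangles}), with $M = A_n$, then shows that
$K \ot C \Lot A_n = 0$. Since $A_n$ is a direct summand of $K \ot A_n$, we get
$C \Lot A_n = 0$.
\end{proof}

\section{MGM Equivalence}

We keep working with an arbitrary filtration. The following lemma is what
produces finite sequences from the equivalence.

\begin{lem} \label{lem:finite}
Let $R$ be a commutative $A$-algebra such that $\cone(\sigma_R)$ is null. Then
for every $n$ there are a finite sequence $\bb$ in $\a_n$ and a number $m$ such
that $\a_m R \subset (\bb) R$.
\end{lem}

\begin{proof}
Let $R \to J$ be an injective resolution over $A$. Consider the maps
\[ \HH^0 \bigl( A/\b \Lot \Hom(A_m, J) \bigr) \to
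\HH^0(A/\b \Lot J) = R/\b R , \]
indexed by $m$ and by the finitely generated ideals $\b \subset \a_n$. Their
direct limit is $\HH^0(A_n \Lot \sigma_R)$, which is surjective. So one of them
has $1$ in its image. Its source is killed by $\a_m$, and hence
$\a_m R \subset \b R$.
\end{proof}

The definition of the MGM equivalence does not prescribe the isomorphisms
between the composite functors and the identity. The next lemma recovers the
canonical one for $\hA$.

\begin{lem} \label{lem:canonical}
Suppose $\hA \in \Dcom$ and the MGM equivalence holds. Then $C$ and
$\cone(\sigma_{\hA})$ are null.
\end{lem}

\begin{proof}
Since $\hA = \LL(A)$, Lemmas \ref{lem:idem}(1) and \ref{lem:null}(1) show that
$C$ is null. Then $\RHom(C, \hA) = 0$ by Lemma \ref{lem:null}(2). So an
endomorphism of $\hA$ in $\D$ is determined by its value at $1$, and is
multiplication by that value. In particular such endomorphisms commute.

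Put $X := \RG(\hA)$ and $\sigma := \sigma_{\hA}$. By assumption $\sigma_X$ is
invertible, each endomorphism of $X$ comes from one of $\hA$, and there is an
isomorphism $\theta : \LL(X) \to \hA$. Define
\[ f := \theta \circ \tau_X : X \to \hA , \qquad
u := \tau_{\hA}^{-1} \circ \LL(\sigma) \circ \theta^{-1} : \hA \to \hA . \]
Naturality of $\tau$ gives $\sigma = u f$. Choose $w : \hA \to \hA$ with
$\RG(w) = \RG(f) \circ \sigma_X^{-1}$. Naturality of $\sigma$ gives
$f = \sigma \circ \RG(w) = w \sigma$. Hence $(1 - wu) f = 0$.

Now $\LL(X) \cong \hA$ lies in $\Dcom$, so $\LL(f)$ is invertible by Lemma
\ref{lem:idem}(1). Thus $\LL(1 - wu) = 0$, and $wu = 1$ because $\tau_{\hA}$ is
invertible. As $u$ and $w$ commute, $u$ is invertible. So $\LL(\sigma)$ is
invertible, and $\cone(\sigma)$ is null by Lemma \ref{lem:null}(1).
\end{proof}

\begin{lem} \label{lem:necessary}
If $C$ and $\cone(\sigma_{\hA})$ are null, then the filtration is formally
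proregular.
\end{lem}

\begin{proof}
Fix $i \geq n$. Lemma \ref{lem:finite} gives $m$ and a sequence
$\bb = (b_1, \ldots, b_r)$ in $\a_i$ with $\a_m \hA \subset (\bb) \hA$.
Projecting to the rings $A_l$, we see that $\bb$ is large. This proves (F).

Put $K := \opn{K}(A; \bb)$, $K' := \opn{K}(A; \bb^2)$, $B := K' \ot \hA$ and
$Y := \cone(\sigma_{\hA})$. The cohomology of $B$ is killed by $\a_m^{r+1}$, so
$B \in \mathsf{B}$. Lemma \ref{lem:null}(2) gives
\[ C \Lot \RG(\hA) = 0 , \qquad C \Lot B = 0 , \qquad B \Lot Y = 0 . \]
The first two equalities imply $K' \ot C \Lot Y = 0$. From the triangle
\[ K' \ot Y \to B \Lot Y \to K' \ot C \Lot Y \distri \]
we get $K' \ot Y = 0$. If $J$ is an injective resolution of $\hA$, then
$K' \ot J$ is one of $B$, and $\Ga(K' \ot J) = K' \ot \Ga(J)$. Hence
$B \in \Dtor$.

By (\ref{eq:tor}), the unit map $A \to B$ factors in $\D$ through $A_j$ for some
$j \geq i$. The composite
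\[ A_j \to K' \ot \hA \to K \ot \hA \to A_i \]
is a homomorphism of modules that sends $1$ to $1$, so it is the transition map.
Apply $A_n \Lot -$. Since $C$ is null, the middle arrow becomes the map
$K' \ot A_n \to K \ot A_n$, which is zero in negative degrees. Therefore
$\Tor_q(A_j, A_n) \to \Tor_q(A_i, A_n)$ is zero for all $q > 0$. This proves
(T).
\end{proof}

\begin{thm}[MGM Equivalence] \label{thm:main}
For any filtration of a commutative ring $A$, these conditions are
equivalent\textup{:}
\begin{enumerate}
\rmitem{i} The filtration is formally proregular.
\rmitem{ii} $\RG$ and $\LL$ are idempotent, and the MGM equivalence holds.
\rmitem{iii} $\hA \in \Dcom$, and the MGM equivalence holds.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). We use Corollary \ref{cor:cones} and the triangles
(\ref{eq:triangles}). Since $C$ is null, $C \Lot M$ is null and $\RHom(C, M)$ is
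conull, for every $M$. So $\cone(\tau_M)$ is null and $\cone(\sigma_M)$ is
conull. By Lemmas \ref{lem:null}(1) and \ref{lem:idem}, both functors are
idempotent.

Let $M \in \Dcom$. Then $\RHom(C, M) = 0$ by Lemma \ref{lem:null}(2), so
$\cone(\sigma_M) \cong \cone(\gamma_M)$ is null. We obtain a functorial
isomorphism
\[ \tau_M^{-1} \circ \LL(\sigma_M) : \LL(\RG(M)) \to M . \]
Let $M \in \Dtor$. Then $C \Lot M = 0$ by the same lemma, so
$\cone(\tau_M) \cong \cone(\lambda_M)$ is conull. We obtain a functorial
isomorphism
\[ \RG(\tau_M) \circ \sigma_M^{-1} : M \to \RG(\LL(M)) . \]

\medskip \noindent
(ii) $\Rightarrow$ (iii). We have $\hA = \LL(A)$.

\medskip \noindent
(iii) $\Rightarrow$ (i). Apply Lemma \ref{lem:canonical}, and then Lemma
\ref{lem:necessary}.
\end{proof}

The rest of this section concerns the adic case. We first check that the theorem
agrees with \cite{PSY, VY} for finitely generated ideals.

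\begin{cor} \label{cor:fg}
A finitely generated ideal is formally proregular if and only if it is weakly
proregular.
\end{cor}

\begin{proof}
A weakly proregular ideal satisfies (ii), by the main theorem of \cite{PSY}.
Conversely let $\a = (\bb)$ be formally proregular, and put
$K_i := \opn{K}(A; \bb^i)$. Since $K_i \in \mathsf{B}$ and $C$ is null,
$K_i \to K_i \ot \hA$ is a quasi-isomorphism. The sequence $\bb^i$ is large, so
by Proposition \ref{prop:key} there is $l$ such that $K_i \to K_i \ot A_l$ is
injective on cohomology. The composite $K_{i+l} \to K_i \to K_i \ot A_l$ is zero
in negative degrees. Hence $\HH^q(K_{i+l}) \to \HH^q(K_i)$ is zero for $q < 0$.
\end{proof}

\begin{cor} \label{cor:GM}
In each of the following cases there is a weakly proregular ideal $\b$ such that
$\a^m \subset \b \subset \a$ for some $m$.
\begin{enumerate}
\item $A$ is $\a$-adically complete, and the MGM equivalence holds.
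\item $\a$ is formally proregular, and $\RG_{\a}$ is left adjoint to $\LL_{\a}$
on $\D$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases the conditions of Theorem \ref{thm:main} hold; in case (1) this is
because $\hA = A = \LL(A)$. So $C$ and $\cone(\sigma_{\hA})$ are null. We also
have $\RG(C) = 0$. This is trivial in case (1), and in case (2) it follows from
\[ \Hom_{\D}(\RG(C), M) \cong \Hom_{\D}(C, \LL(M)) = 0 . \]
Thus $\RG(A) \to \RG(\hA)$ is invertible, and $\cone(\sigma_A)$ is null. Lemma
\ref{lem:finite} gives a finitely generated $\b$ with
$\a^m \subset \b \subset \a$. It has the same torsion and completion functors as
$\a$. So it is formally proregular by Theorem \ref{thm:main}, and Corollary
\ref{cor:fg} applies.
\end{proof}

\begin{exa} \label{exa:new}
(1) A flat ideal $\a$ satisfies (T). Indeed $\Tor_q(A/\a^n, A/\a)$ vanishes for
$q > 1$, and for $q = 1$ it is $\a^n/\a^{n+1}$, with zero transition maps. In a
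valuation domain every ideal $\a$ is flat. It also satisfies (F): either
$\a = \a^2$, or $\a^2 \subset (x)$ for any $x \in \a \setminus \a^2$. So all
ideals of a valuation domain are formally proregular.

\medskip \noindent
(2) For a maximal ideal $\m$, conditions (F) and (T) are unchanged by passing to
$A_{\m}$. So $\m$ is formally proregular when $A_{\m}$ is a valuation domain.
The same is true when $A_{\m}$ is noetherian, since ideals of noetherian rings
are weakly proregular \cite{Sc, PSY}.

\medskip \noindent
(3) Let $V$ be a valuation domain whose maximal ideal satisfies
$\m = \m^2 \neq 0$. Let $A$ be a flat finitely generated $V$-algebra, and let
$\a$ be any ideal that contains $\m A$. The ideal $\m A$ is flat and idempotent.
So it lies in all powers of $\a$, and $\bar{A} := A/\m A$ satisfies
$\bar{A} \Lot \bar{A} \cong \bar{A}$. Hence (F) and (T) can be checked over the
noetherian ring $\bar{A}$, and $\a$ is formally proregular.

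For instance take $A = V[x]$ and $\a = \m A + (x)$. Setting $x = 0$ shows that
no finitely generated subideal of $\a$ contains a power of $\a$. So here the MGM
equivalence holds, and Greenlees-May duality fails.
\end{exa}

\begin{exa}
The ring $\prod_n \Z/(p^n)$ is $p$-adically complete. Its $p$-power torsion is
unbounded, so $(p)$ is not weakly proregular. By Theorem \ref{thm:main} the MGM
equivalence fails for this principal ideal.
\end{exa}

\begin{exa}
The condition on $\hA$ in (iii) cannot be omitted. Let $A := \Z \oplus Q$ be the
square zero extension by $Q := \Z[1/p]/\Z$, and let $\a := (p)$. This ideal is
not weakly proregular. Put $K := \opn{K}(A; p)$. Since $A_n = \Z/(p^n)$, the
morphisms $\Z \Lot M \to \LL(M)$ and $\RG(M) \to \RHom(\Z, M)$ are derived
$p$-completion and derived $p$-torsion over $\Z$. They become invertible after
tensoring with $K$.

So $K \ot Q \Lot M = 0$ for $M \in \Dcom$, and $\RHom(K \ot Q, M) = 0$ for
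$M \in \Dtor$. But $K \ot Q \cong A_1[1]$. Thus $M$ is null in the first case
and conull in the second, and in both cases $M = 0$. The MGM equivalence holds
because both categories are zero.
\end{exa}

\begin{rem} \label{rem:history}
Here is how the results above relate to earlier ones.

For a finitely generated ideal, Vyas and Yekutieli \cite{VY} showed that weak
proregularity is equivalent to the $\Ga_{\a}$-acyclicity of $\Ga_{\a}(E)$ for
all injective modules $E$. Positselski \cite{Po2} showed that without weak
proregularity the derived functors differ from the functors built from Koszul
complexes; see also \cite{Ye}. For the latter functors there is an equivalence
for every finitely generated ideal \cite{DG, Po1}. Our use of null and conull
complexes follows the pattern of Dwyer-Greenlees \cite{DG}.

For an idempotent ideal, (F) is automatic, and (T) says that $A \to A/\a$ is a
homological epimorphism. Both categories are then $\mathsf{D}(A/\a)$, and the
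equivalence is well known. Vyas \cite[Proposition 4.10]{Vy} showed that in this
case the acyclicity condition just mentioned is equivalent to (T).

Proposition \ref{prop:key} was suggested by the correspondence between
idempotent ideals and idempotent algebras due to Hebestreit-Scholze \cite{HS}.
The proof does not use it.
\end{rem}

\section{Consequences of Idempotence}

In this section we ask when the idempotence of a single functor implies formal
proregularity. Condition (T) always follows. The arguments for this are those of
the finitely generated case; cf.\ \cite{PSY, VY, Po2}.

\begin{lem} \label{lem:T}
If $\RG$ or $\LL$ is idempotent, then \textup{(T)} holds.
\end{lem}

\begin{proof}
Fix $n$ and $q > 0$, and put $H_i := \Tor_q(A_i, A_n)$.

Suppose $\RG$ is idempotent. Given $i$, embed $H_i$ in an injective module $E$.
By Lemma \ref{lem:idem}(3) the module $N := \Hom(A_n, E)$ lies in $\Dtor$. So
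\[ \varinjlim\nolimits_j \Hom(H_j, E) \cong
\varinjlim\nolimits_j \Ext^q(A_j, N) \cong \HH^q(\RG(N)) = 0 . \]
The embedding dies in this limit, so $H_j \to H_i$ is zero for some $j$.

Suppose $\LL$ is idempotent. Then $N := A_n^{(\N)}$, a countable direct sum,
lies in $\Dcom$. By (\ref{eq:milnor}), both $\varprojlim$ and $\varprojlim^1$
vanish on $\{ H_i^{(\N)} \}_i$. Emmanouil \cite{Em} proved that a tower
$\{ H_i \}$ of abelian groups is Mittag-Leffler if
$\varprojlim^1 H_i^{(\N)} = 0$. A Mittag-Leffler tower with zero limit is
pro-zero.
\end{proof}

\begin{thm} \label{thm:countable}
Suppose each $\a_n$ is countably generated. If $\RG$ or $\LL$ is idempotent,
then the filtration is formally proregular.
\end{thm}

\begin{proof}
By Lemma \ref{lem:T} it remains to prove (F). Suppose that
$\a_n = (x_1, x_2, \ldots)$ contains no large sequence, and put
$\b_i := (x_1, \ldots, x_i)$. There are elements $y_i \in \a_{n+i}$ and numbers
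$l_1 < l_2 < \cdots$ such that
\begin{equation} \label{eq:y}
y_i \notin \b_i + \a_{l_i} .
\end{equation}

Assume $\RG$ is idempotent. The ideal $\mathfrak{d} := \sum_j x_j \a_{l_j}$ lies
in $\b_i + \a_{l_i}$ for every $i$. The modules $\a_n/\mathfrak{d}$ and $A_n$
are torsion, so they belong to $\Dtor$. Hence $A/\mathfrak{d}$ belongs to
$\Dtor$, and it is a torsion module. So $\a_{n+i} \subset \mathfrak{d}$ for some
$i$, contrary to (\ref{eq:y}).

Assume $\LL$ is idempotent. Let $F$ be free with basis $e_1, e_2, \ldots$. By
Lemmas \ref{lem:idem}(1) and \ref{lem:null}(1), $\cone(\tau_F)$ is null. So the
kernel of $\La(F) \to A_n \ot F$ is $\a_n \La(F)$. The element $\sum_j y_j e_j$
lies in this kernel, and hence in $\b_i \La(F)$ for some $i$. Its $i$-th
coordinate modulo $\a_{l_i}$ contradicts (\ref{eq:y}).
\end{proof}

We now turn to an arbitrary ideal $\a$, with the adic filtration. Let $\II$ be
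the set of subsets of $\N \times \N$ that meet each column $\{ i \} \times \N$
in a finite set. The symbols $=^*$ and $\subset^*$ denote equality and inclusion
modulo finite sets. The next construction is that of Marde\v{s}i\'c-Prasolov
\cite{MP}.

\begin{lem} \label{lem:coherent}
Assume the continuum hypothesis. There are subsets $W_Y \subset Y$, for
$Y \in \II$, such that $W_{Y'} \cap Y =^* W_Y$ whenever $Y \subset Y'$, and such
that no set $W$ satisfies $W \cap Y =^* W_Y$ for all $Y$.
\end{lem}

\begin{proof}
Each countable subset of $\II$ has an upper bound in $\II$ for $\subset^*$. So
there is a sequence $\{ Y_{\alpha} \}_{\alpha < \omega_1}$ in $\II$, increasing
and cofinal for $\subset^*$, such that $Y_{\alpha} \subset Y_{\alpha+1}$ with
infinite difference. List the subsets of $\N \times \N$ as
$\{ V_{\alpha} \}_{\alpha < \omega_1}$. Put $W_0 := \varnothing$ and
\[ W_{\alpha+1} := W_{\alpha} \cup
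\bigl( Y_{\alpha+1} \setminus (Y_{\alpha} \cup V_{\alpha}) \bigr) . \]
If $\alpha$ is the limit of $\alpha_0 < \alpha_1 < \cdots$, put
\[ W_{\alpha} := Y_{\alpha} \cap \bigcup\nolimits_k
\Bigl( W_{\alpha_k} \setminus \bigcup\nolimits_{h < k} Y_{\alpha_h} \Bigr) . \]
By induction $W_{\alpha} \cap Y_{\beta} =^* W_{\beta}$ for $\beta < \alpha$. For
$Y \in \II$ choose $\alpha$ with $Y \subset^* Y_{\alpha}$, and put
$W_Y := W_{\alpha} \cap Y$. The set $W = V_{\alpha}$ is excluded, since it
differs from $W_{\alpha+1}$ at every point of
$Y_{\alpha+1} \setminus Y_{\alpha}$.
\end{proof}

For a morphism $\phi : \a^n \to M$ in $\D$, the phrase ``$\phi$ vanishes on
$\a^m$'' refers to its composite with the inclusion $\a^m \to \a^n$. If
$M = \bigoplus_{s \in S} T_s$ and $S' \subset S$, then $\phi_{S'}$ is the
composite of $\phi$ with the projection to $\bigoplus_{s \in S'} T_s$.

\begin{lem} \label{lem:uniform}
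Assume the continuum hypothesis, that no measurable cardinal exists, and that
$\RG_{\a}$ is idempotent. Then each $n$ admits $m \geq n$ with the following
property. For any family $\{ T_s \}_{s \in S}$ of complexes of torsion modules,
and any morphism $\phi : \a^n \to \bigoplus_s T_s$ in $\D$, there is a cofinite
$S' \subset S$ such that $\phi_{S'}$ vanishes on $\a^m$.
\end{lem}

\begin{proof}
Step 1. We find $m$ such that, whenever $S = \N$, at least one component of
$\phi$ vanishes on $\a^m$. Suppose there is no such $m$. Then for each
$i \in \N$ there is a morphism $\a^n \to \bigoplus_j T_{i,j}$, none of whose
components $\phi_{i,j}$ vanishes on $\a^{n+i}$. Together these give a morphism
\[ \phi : \a^n \to \Pi := \prod\nolimits_i \bigoplus\nolimits_j T_{i,j} . \]
Put $\Sigma := \bigoplus_{i,j} T_{i,j} \subset \Pi$ and
$\Phi(M) := \varinjlim_l \Hom_{\D}(\a^l, M)$. By Lemma \ref{lem:idem}(3) and
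(\ref{eq:tor}), the map $\Phi(\Pi) \to \Phi(\Pi/\Sigma)$ is bijective.

For $V \subset \N \times \N$, let $e_V$ be the endomorphism of $\Pi$ that keeps
the coordinates in $V$ and deletes the others. A homogeneous element $x \in \Pi$
is supported in some $Y \in \II$. With $W_Y$ as in Lemma \ref{lem:coherent}, the
class of $e_{W_Y}(x)$ modulo $\Sigma$ does not depend on $Y$. This defines an
endomorphism $e$ of the complex $\Pi/\Sigma$. It satisfies
$e_Y \circ e = e_{W_Y}$ for all $Y \in \II$.

Choose $l \geq n$ and $\eta : \a^l \to \Pi$ whose class in $\Phi(\Pi/\Sigma)$ is
that of $e \circ \phi$. Put
\[ W := \{ (i,j) \mid n + i \geq l, \text{ and } \eta_{i,j}
\text{ does not vanish on } \a^{n+i} \} . \]
Let $Y \in \II$. The morphisms $e_Y \circ \eta$ and $e_{W_Y} \circ \phi$ have
the same class in $\Phi(\Pi)$, so they agree on $\a^k$ for some $k \geq l$. Take
$(i,j) \in Y$ with $n + i \geq k$. On $\a^{n+i}$, the component $\eta_{i,j}$
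equals $\phi_{i,j}$ if $(i,j) \in W_Y$, and is zero otherwise. So $W \cap Y$ and
$W_Y$ agree outside finitely many columns. This means $W \cap Y =^* W_Y$,
contrary to Lemma \ref{lem:coherent}.

\medskip \noindent
Step 2. Take this $m$, and arbitrary $S$ and $\phi$. The sets $S'$ for which
$\phi_{S'}$ vanishes on $\a^m$ are closed under subsets and finite unions.
Suppose none of them is cofinite. Then some nonprincipal ultrafilter on $S$
contains none of them. As there is no measurable cardinal, this ultrafilter
contains sets $S_0 \supset S_1 \supset \cdots$ with empty intersection. Each $s$
lies in finitely many $S_j$, so the projections define a map of complexes
\[ \bigoplus\nolimits_{s \in S} T_s \to
\bigoplus\nolimits_{j} \Bigl( \bigoplus\nolimits_{s \in S_j} T_s \Bigr) . \]
By Step 1 some $\phi_{S_j}$ vanishes on $\a^m$. This is a contradiction.
\end{proof}

\begin{thm} \label{thm:CH}
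Assume the continuum hypothesis, and that no measurable cardinal exists. If
$\RG_{\a}$ is idempotent, then $\a$ is formally proregular.
\end{thm}

\begin{proof}
By Lemma \ref{lem:T} it remains to prove (F).

There is $d \geq 1$ such that every morphism from $\a$ to a complex of torsion
modules concentrated in degrees $\leq -d$ vanishes on $\a^d$. Otherwise choose a
counterexample $\a \to T_d$ for each $d$. Then $\prod_d T_d = \bigoplus_d T_d$
is a complex of torsion modules, and the resulting morphism from $\a$ vanishes
on no power of $\a$. This contradicts Lemma \ref{lem:idem}(3) and
(\ref{eq:tor}).

Put $m_0 := d$, let $m_{k+1}$ be the number that Lemma \ref{lem:uniform} assigns
to $m_k$, and put $m := m_d$. Resolve $\a/\a^{m+1}$ by a complex $P$ of free
$A/\a^{m+1}$-modules, in degrees $\leq 0$, with chosen bases. The projection
$\a \to \a/\a^{m+1}$ gives a morphism $\phi : \a \to P$ in $\D$. Call a
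subcomplex of $P$ {\em finite} if it is spanned by finitely many basis elements.
Any finite set of basis elements lies in a finite subcomplex.

We construct finite subcomplexes $P_0 \subset \cdots \subset P_d$ such that the
morphism $\a^{m_k} \to P/P_k$ induced by $\phi$ factors through the stupid
truncation $(P/P_k)^{> k-d}$. By the choice of $d$ we can take $P_0 := 0$.
Suppose that $P_k$ and a factorization are given, and put $p := k + 1 - d$.
Apply Lemma \ref{lem:uniform} to
\[ \a^{m_k} \to (P/P_k)^{\geq p} \to (P/P_k)^p[-p] , \]
with the direct sum decomposition given by the basis. We obtain a finite
$P_{k+1} \supset P_k$ such that
\[ \a^{m_{k+1}} \to (P/P_{k+1})^{\geq p} \to (P/P_{k+1})^p[-p] \]
is zero. So the first arrow factors through $(P/P_{k+1})^{> p}$, as required.

For $k = d$ the truncation is zero. Hence $\a^m \to \HH^0(P/P_d)$ is zero. But
$\HH^0(P/P_d) = \a/(\b + \a^{m+1})$ for a finitely generated ideal
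$\b \subset \a$. This is (F).
\end{proof}

\begin{rem}
The induction in this proof is modeled on Strebel's finiteness criterion
\cite{St}. The use of ultrafilters in Lemma \ref{lem:uniform} goes back to the
work of \L o\'s on slender groups.
\end{rem}

\section{An Ideal of Decaying Sequences}

Throughout this section $A := \Z[t]^{\N}$ is a countable product of polynomial
rings. We write $t$ also for the constant sequence, and $e_j$ for the $j$-th
primitive idempotent. Let $\c$ be the ideal of sequences that tend to zero
$t$-adically, and put
\[ \a := t \c . \]

Let $G$ be the set of functions $g : \N \to \N$ that tend to infinity, and put
$t^g := (t^{g(j)})_j \in A$. Then $\c$ is the directed union of the free modules
$t^g A$, so it is flat. Writing
$g = \lfloor g/2 \rfloor + \lceil g/2 \rceil$ shows that $\c^2 = \c$. Hence
$\a^n = t^n \c$. Reduction modulo $t^n$ gives
\begin{equation} \label{eq:cmod}
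\c/t^n \c = \bigoplus\nolimits_j \Z[t]/(t^n) .
\end{equation}
The inclusion $\a^{n+1} \to \a^n$ is isomorphic to $t : \c \to \c$. Call a
module {\em $t$-torsion} if each element is killed by a power of $t$. Then
(\ref{eq:tor}) becomes
\begin{equation} \label{eq:ttor}
M \in \Dtor \iff \Hom_{\D}(\c, M[q]) \text{ is $t$-torsion for all } q .
\end{equation}

\begin{prop} \label{prop:example}
The functor $\LL_{\a}$ is idempotent, but $\a$ is not formally proregular, and
the MGM equivalence fails.
\end{prop}

\begin{proof}
A finitely generated ideal $\b \subset \a$ lies in some $t^g A$. Given $m$,
choose $j$ with $g(j) > m$. Then $t^m e_j$ is in $\a^m$ but not in
$\b + \a^{m+1}$. So (F) fails. By Theorem \ref{thm:main} it remains to prove
idempotence.

Let $P$ be a K-projective complex of free modules, and write $(-)^{\wedge}$ for
$t$-adic completion. There is an exact sequence
$0 \to (\c P)^{\wedge} \to \La_{\a}(P) \to P/\c P \to 0$. So
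\[ \cone(\tau_P) \cong Z := \cone \bigl( \c P \to (\c P)^{\wedge} \bigr) , \]
and it suffices to show that $Z$ is null.

Let $F$ be a term of $P$, with basis $S$. By (\ref{eq:cmod}), $(\c F)^{\wedge}$
consists of the families $w = (w_{j,s})$ in $\Z[[t]]$, indexed by $\N \times S$,
such that for each $n$ all but finitely many $w_{j,s}$ are divisible by $t^n$.
So $t$ and all the $t^g$ act injectively on $\c F$ and on $(\c F)^{\wedge}$, and
the map between these modules is bijective modulo $t$. It follows that
$t : Z \to Z$ is a quasi-isomorphism, and that $\c \ot Z \to Z$ is injective.

The last map is also surjective. On $\c F$ this follows from $\c^2 = \c$. Given
$w \in (\c F)^{\wedge}$, put
$h(j) := \min(j, \inf_s \opn{ord}_t(w_{j,s}))$ and $g := \lfloor h/2 \rfloor$.
Then $g \in G$, and dividing $w$ by $t^g$ at most halves the orders. So
$w \in t^g (\c F)^{\wedge}$.

Therefore $\a^n \ot Z \to Z$ is a quasi-isomorphism. As $\a^n$ is flat, $Z$ is
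null.
\end{proof}

For an abelian group $H$, let $\mathbf{A}[H]$ be the inverse system of direct
sums $\{ H^{(Y)} \}_{Y \in \II}$, with the projections as transition maps.
Derived limits over a directed set are unchanged by restriction to a cofinal
subset \cite{Mi}. Restricting to the sets $\{ (i,j) \mid j \leq f(i) \}$, for
$f : \N \to \N$, and taking $H = \Z$, gives the system of \cite{MP}.

\begin{thm} \label{thm:limits}
The functor $\RG_{\a}$ is idempotent if and only if
$\varprojlim^q \mathbf{A}[H] = 0$ for all $q > 0$ and all abelian groups $H$.
\end{thm}

\begin{proof}
Put $D(H) := H[t, t^{-1}]/H[t]$ and $E(H) := \bigoplus_j D(H)$. The ring $A$
acts on the $j$-th summand through its $j$-th coordinate. The module $E(H)$ is
$\a$-torsion.

\medskip \noindent
Step 1. For $g \in G$ put $Y_g := \{ (i,j) \mid g(j) \leq i \}$. These sets lie
in $\II$. They are cofinal in it, since $Y \subset Y_g$ for
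$g(j) := \min(\{ j \} \cup \{ i \mid (i,j) \in Y \})$. The map
$\phi \mapsto t^{-g} \phi(t^g)$ is an isomorphism
\[ \Hom(t^g A, E(H)) \to
\bigoplus\nolimits_j H[t, t^{-1}]/t^{-g(j)} H[t] = H^{(Y_g)} , \]
where the index $(i,j)$ refers to the coefficient of $t^{-i-1}$ in the $j$-th
summand. It turns the restriction maps into the projections. For a directed
system of projective modules $F_g$ one has
$\Ext^q(\varinjlim F_g, -) \cong \varprojlim^q \Hom(F_g, -)$; see
\cite[Th\'eor\`eme 4.2]{Je}. Hence
\[ \Ext^q(\c, E(H)) \cong \varprojlim\nolimits^q \mathbf{A}[H] . \]

For $q = 0$ this group consists of the functions $\N \times \N \to H$ supported
on finitely many columns. Multiplication by $t$ lowers $i$ by one, so the group
is $t$-torsion.

Multiplication by $t$ on $E(H)$ is surjective. Let $E_0$ be its kernel. Since
$\c$ is flat, $\Ext^q(\c, E_0) \cong \Ext^q_{A/tA}(\c/t\c, E_0)$. This vanishes
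for $q > 0$, because $\c/t\c = \bigoplus_j e_j (A/tA)$ is projective. So $t$
acts injectively on $\Ext^q(\c, E(H))$ for $q > 0$. By (\ref{eq:ttor}), $E(H)$
lies in $\Dtor$ exactly when $\varprojlim^q \mathbf{A}[H] = 0$ for all $q > 0$.
With Lemma \ref{lem:idem}(3) this proves ``only if''.

\medskip \noindent
Step 2. Assume that the derived limits vanish. It suffices to show that any
complex $T$ of $\a$-torsion modules lies in $\Dtor$. Since $\c \Lot A/\c = 0$,
we have $\RHom(\c, A/\c \Lot T) = 0$. By (\ref{eq:ttor}) we may replace $T$ by
$U := \c \ot T$.

For $c, c' \in \c$ and $x \in T$ we have
$t^n (cc' \ot x) = c \ot t^n c' x = 0$ when $n \gg 0$. So the terms of $U$ are
$t$-torsion. Also $U = \c U$, and $\c \subset t^n A + \sum_j e_j A$ for every
$n$. Hence $U = \bigoplus_j U_j$, where $U_j := e_j U$ is a complex of
$t$-torsion $\Z[t]$-modules.

Let $\nu$ denote the action of $t$ on $U_j$, and form $D(U_j)$ from the
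underlying complex of abelian groups. Since $\nu$ is locally nilpotent, there is
an exact sequence of complexes of $\Z[t]$-modules
\[ 0 \to U_j \to D(U_j) \xrightarrow{t - D(\nu)} D(U_j) \to 0 , \]
whose first map is $u \mapsto \sum_{i \geq 0} \nu^i(u)\, t^{-i-1}$. So it is
enough to treat the complex $\bigoplus_j D(U_j)$.

A complex of abelian groups is quasi-isomorphic to its cohomology, and $D$ is
exact. Therefore $\bigoplus_j D(U_j) \cong \prod_p E^p[-p]$ in $\D$, where
$E^p := \bigoplus_j D(\HH^p(U_j))$. This module is a direct summand of $E(H)$
for $H := \bigoplus_j \HH^p(U_j)$. By Step 1 and our assumption,
\[ \Hom_{\D} \Bigl( \c, \prod\nolimits_p E^p[q-p] \Bigr) =
\prod\nolimits_p \Ext^{q-p}(\c, E^p) = \Hom(\c, E^q) , \]
and this module is $t$-torsion. Now apply (\ref{eq:ttor}).
\end{proof}

\begin{cor} \label{cor:cohen}
In a forcing extension obtained by adding $\beth_{\omega}$ Cohen reals, both
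$\RG_{\a}$ and $\LL_{\a}$ are idempotent, and the MGM equivalence fails.
\end{cor}

\begin{proof}
Bannister \cite[Theorem 1.2]{Ba}, extending the work of
Bergfalk-Hru\v{s}\'ak-Lambie-Hanson \cite{BHL}, proved that the following holds
in such an extension. For any towers of abelian groups $\{ H_{i,k} \}_k$,
indexed by $i \in \N$, and for any $q$, the canonical map
\[ \bigoplus\nolimits_i \varprojlim\nolimits^q_{k} H_{i,k} \to
\varprojlim\nolimits^q_{f \in \N^{\N}} \bigoplus\nolimits_i H_{i, f(i)} \]
is bijective. Take $H_{i,k} := H^{k+1}$, with the projections. The right side is
$\varprojlim^q \mathbf{A}[H]$. The left side is zero for $q > 0$, because the
transition maps are surjective. The corollary now follows from Theorem
\ref{thm:limits} and Proposition \ref{prop:example}.
\end{proof}

\begin{rem}
Under the continuum hypothesis $\varprojlim^1 \mathbf{A}[\Z] \neq 0$, by
\cite{MP}. So the idempotence of $\RG_{\a}$ is undecidable for this one ideal.
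The same derived limits appear in condensed mathematics, as Clausen and Scholze
observed; see \cite{BL}. That observation suggested the example.
\end{rem}

\medskip \noindent
{\em Correction.} The second formula in the first display of the Introduction is
misprinted. It should read $\La_{\a}(M) = \varprojlim M/\a^n M$, as in the line
that follows it.

\end{document}
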